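\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cont}{\operatorname{cont}}

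\title[Cubic subrings of definite Albert algebras]{Cubic subrings and Jordan frames\\ of the definite integral Albert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cubic subrings of the two definite Albert algebras $J_I$ and
$J_E$ over $\Z$.  Every totally real cubic ring except $\Z+2\Z^3$ is a
primitive subring of $J_I$.  Such a ring is a primitive subring of $J_E$ exactly
when it has no nontrivial idempotent.  We compute both embedding numbers for
every totally real cubic ring, with no maximality or Gorenstein hypothesis.
Local densities give their weighted sum, and the diagonal restriction of a
Hilbert Eisenstein series separates the two terms.  The split rings give the
number of Jordan frames of every scale.  The group ${}^3D_4(2):3$ is transitive
on the primitive scale-$m$ frames of $J_E$ for $m=2$ and $m=3$, and for no
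larger $m$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find all cubic rings inside the definite Albert
algebras over $\Z$, and to count the ways in which they occur.  There are two
such algebras, the standard order $J_I=\Her_3(\cO)$ over Coxeter's octonions
and the Elkies--Gross order $J_E$ \cite{Gro96,EG96,GPR23}.  H\"ohn has rederived
this classification by saturating a mass of framed orders
\cite[Theorem~1.1]{Hoe26}.  His theorem includes the transitivity of
$\Aut(J_E)$ on the $2457$ primitive Jordan frames of scale $2$, and hence the
uniqueness of their Peirce--triality gluing data.  These frames are the copies
of one cubic ring, $C_2=\Z+2\Z^3$, in $J_E$.  We treat all scales, and more
generally all totally real cubic rings.

For the maximal order of a totally real cubic algebra, Gross--Gan express a
weighted sum of the two embedding numbers by a zeta value \cite{GG99}.
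Gan--Gross--Savin interpret embedding numbers as Fourier coefficients of theta
series on $G_2$ \cite[Section~10]{GGS02}.  The weighted sum alone does not tell
which of the two orders contains a given ring.  Elkies--Gross attach a Hilbert
modular form to an embedding in $J_E$ and study individual rings in detail,
among them those of discriminants $49$ and $16$ \cite{EG01}; see also
\cite[Section~5.3]{Hoe26}.  We know of no earlier determination of the rings
occurring in either order.  For quadratic lattices, the comparable
local--global principles require the represented lattice to be sufficiently
large \cite{EV08}.  Here the complete list of exceptions can be found.

Our mass calculation extends the Tamagawa-number method of \cite{GG99} to
arbitrary orders.  To separate the two classes we average the Hilbert modular
forms of Elkies--Gross.  Pollack has proved an adelic Siegel--Weil theorem for
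the relevant dual pair $\SL_{2,F}\times\Spin_8$ in $E_7$ \cite{Pol23}; we give a
direct proof of the explicit form needed here.  We then unfold the diagonal
restriction of the Eisenstein series against $\Delta$.  This idea occurs in
\cite{Zag77} for quadratic fields and in \cite[Section~3]{BL22} for maximal
orders in fields of higher degree.  The two-class classification and the two
automorphism groups are taken from \cite{Hoe26} and are not reproved.

A \emph{totally real cubic ring} is an order $C$ in an algebra $F=C\otimes\Q$
with $F\otimes\R\cong\R^3$.  Its discriminant is $D_C$.  It is \emph{connected}
if its only idempotents are $0$ and $1$.  An embedding $\iota:C\to J$ is an
additive injection preserving the unit and the cubic norm.  It is
\emph{primitive} if $J/\iota(C)$ is torsion-free, and $P(C,J)$ denotes the
number of primitive embeddings.  A rational Jordan frame $\{e_1,e_2,e_3\}$ is
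\emph{primitive of scale $m$} if $m$ is the least positive integer with all
$me_i\in J$.  Frames are unordered.

Sections~\ref{sec:mass} and~\ref{sec:theta} prove the mass formula and the
Siegel--Weil identity.  Section~\ref{sec:diagonal} evaluates and estimates the
diagonal restriction.  Section~\ref{sec:subrings} determines the cubic
subrings, and Section~\ref{sec:frames} treats frames.

\begin{theorem}[cubic subrings and frames]\label{thm:main}
Let $C$ be a totally real cubic ring.
\begin{enumerate}
\item[(a)] $C$ embeds primitively in $J_I$ if and only if
$C\not\cong\Z+2\Z^3$.
\item[(b)] $C$ embeds primitively in $J_E$ if and only if $C$ is connected.
\item[(c)] Primitive scale-$m$ frames exist in $J_I$ for all $m\ge1$ and in
$J_E$ exactly for $m\ge2$.  They form a single $\Aut(J)$-orbit exactly when
\[
 (J,m)=(J_I,1),\quad(J_I,2),\quad(J_E,2),\quad(J_E,3).
\]
For a prime $p$, the number of primitive scale-$p$ frames in $J_E$ is
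\begin{equation}\label{eq:prime-frames}
 \frac{91}{691}\,(p^3+1)\bigl(\sigma_{11}(p)-\tau(p)\bigr).
\end{equation}
The $652288$ frames of scale $3$ have stabilizers of order $972$.
\end{enumerate}
\end{theorem}

Here $\Delta=\sum\tau(n)q^n$ is Ramanujan's cusp form, and $p=2$ in
\eqref{eq:prime-frames} gives $2457$.  Part~(a) shows that the ring used in
\cite{Hoe26} is the only one which occurs primitively in $J_E$ alone.

The theorem rests on an exact count.  Let $f_C$ be an integral binary cubic
form attached to $C$ by the Delone--Faddeev correspondence
\cite[Section~4]{GGS02}, and put
\begin{equation}\label{eq:MC}
 M_C=\frac{D_C^{7/2}}{\zeta(4)^3}
 \prod_{\mathfrak p}\bigl(1-[C:\mathfrak p]^{-4}\bigr)^{-1}
 \prod_{p\,\mid\,f_C}\bigl(1+p^{-3}\bigr),
\end{equation}
where $\mathfrak p$ runs over the maximal ideals of $C$.  For an idempotent
$e\in F$ of trace $1$, let $n_e$ be the least positive integer with $n_ee\in C$.
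Let $g$ be the multiplicative function with
\[
 g(p^k)=\frac{\tau(p^k)-(1+p^3)\tau(p^{k-1})+p^3\tau(p^{k-2})}
 {p^{11k}(1-p^{-8})}\qquad(k\ge1,\ \tau(p^{-1})=0).
\]
Finally, with $z=x+iy$ in the upper half-plane $\HH$, put
\[
 I(C)=\operatorname{Re}\int_{\HH}f_C(z,1)^{-4}\,\overline{\Delta(z)}\,y^{10}\,dx\,dy,
 \qquad
 \langle\Delta,\Delta\rangle=\int_{\SL_2(\Z)\backslash\HH}|\Delta|^2y^{10}\,dx\,dy.
\]

\begin{theorem}[the two embedding numbers]\label{thm:count}
For every totally real cubic ring $C$,
\begin{equation}\label{eq:two-counts}
 P(C,J_I)=6\lambda_CM_C,\qquad P(C,J_E)=\tfrac{91}{100}(1-\lambda_C)M_C,
\end{equation}
where
\begin{equation}\label{eq:lambda}
 \lambda_C=\frac{91}{691}+\frac{600}{691}\sum_e g(n_e)
 +\frac1{360\,\zeta(4)\langle\Delta,\Delta\rangle}\sum_{R\subset C}I(R).
\end{equation}
The first sum is over the trace-$1$ idempotents of $F$, and the second is over
the subrings of finite index.  The last term is $O(D_C^{-1}\log 2D_C)$ with an
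absolute constant, and the exponent $-1$ is best possible.  If $C$ is connected,
then $\lambda_C<0.93$.
\end{theorem}

The last inequality gives part~(b) of Theorem~\ref{thm:main} for all
discriminants at once.  We do not claim that $0.93$ is optimal, and we do not
count the orbits in the intransitive cases of part~(c).

\section{Rank-one lifts and the mass of a cubic ring}\label{sec:mass}

\subsection{The two orders}

As in \cite{Hoe26}, the symbols $E$, $N$, $x^\#$, $\Tr$, $T$ denote the unit,
norm, adjoint, trace, and trace pairing.  Put $x\times y=(x+y)^\#-x^\#-y^\#$.
An element $x\ne0$ has rank one if $x^\#=0$, and $\cont(x)$ is its content in
the given lattice.  Every definite Albert algebra over $\Q$ is isomorphic to
$V=J_I\otimes\Q$, and every Albert algebra over $\Z_p$ is split
\cite[Section~11]{GPR23}.  We need the following facts from
\cite[Theorem~1.1 and Section~3]{Hoe26}.  One has
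\[
 A=|\Aut(J_I)|=4\,180\,377\,600,\qquad B=|\Aut(J_E)|=634\,023\,936=\tfrac{91}{600}A.
\]
The order $J_I$ has exactly three idempotents of trace $1$, and $J_E$ has none.
The series $\vartheta_J=1+240\sum\sigma_3(\cont x)q^{\Tr x}$, summed over the
positive rank-one elements of $J$, are
\begin{equation}\label{eq:scalar}
 \vartheta_{J_I}=E_4^3=E_{12}+\frac{432000}{691}\Delta,\qquad
 \vartheta_{J_E}=E_4^3-720\Delta=E_{12}-\frac{65520}{691}\Delta.
\end{equation}

\subsection{Homogeneous spaces}

We use Weil's form of the mass formula twice.

\begin{lemma}[mean value formula]\label{lem:mean}
Let $G$ be a simply connected semisimple $\Q$-group with $G(\R)$ compact.  Let
$Y=G/H$, where $H$ is a simply connected semisimple $\Q$-subgroup, and suppose
that $G(\R)$ is transitive on $Y(\R)$.  Then $G(K)$ is transitive on $Y(K)$ for
$K=\Q$ and $K=\Q_p$.  If $\omega$ is an invariant rational gauge form on $Y$
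and $\varphi\in C_c^\infty(Y(\A_f))$, the mean of
$\sum_{y\in Y(\Q)}\varphi(h_f^{-1}y)$ over $h\in G(\Q)\backslash G(\A)$ is
\[
 \int_{Y(\R)}|\omega|_\infty\int_{Y(\A_f)}\varphi\prod_p|\omega|_p.
\]
\end{lemma}

\begin{proof}
One has $H^1(\Q_p,H)=1$, and $H^1(\Q,H)\to H^1(\R,H)$ is injective
\cite[Theorems~6.4 and~6.6]{PR94}.  This gives the transitivity assertions.
With Lang's theorem it also gives $Y(\A)=G(\A)/H(\A)$.  Now unfold the integral
and use that $G$ and $H$ have Tamagawa number $1$ \cite{Kot88}.
\end{proof}

\begin{lemma}[rational points]\label{lem:rational}
For totally positive $\alpha\in F$ there are an embedding $F\to V$ and a
rank-one element $x\in V$ with $T(x,y)=\Tr(\alpha y)$ for all $y\in F$.
\end{lemma}

\begin{proof}
The form $\Tr(\alpha yy')$ on $F$ is positive definite.  Its self-adjoint
operators form a Jordan algebra, which lies in the corresponding definite
algebra of Hermitian octonion matrices, hence in $V$.  This Jordan algebra
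contains the multiplications by $F$ and the operator
$x:y\mapsto\Tr(\alpha y)\cdot1$.
\end{proof}

\subsection{Regular lifts}

We recall the Freudenthal module $W_J=\Z\oplus J\oplus J\oplus\Z$; see
\cite[Section~4]{Pol18}.  It carries the operators
\[
 n_+(X)(a,b,c,d)=\bigl(a,\ b+aX,\ c+b\times X+aX^\#,\
 d+T(c,X)+T(b,X^\#)+aN(X)\bigr)
\]
and their conjugates $n_-(X)$ under reversal of the four coordinates.  They
generate a group of type $E_7$.  The orbit $\cW$ of $(1,0,0,0)$ is the smooth
$28$-dimensional variety of rank-one vectors.  Over a field its points with
$a\ne0$ are the vectors $a(1,X,X^\#,N(X))$.  On this chart the invariant gauge
form is $a^{17}da\,dX$, which is homogeneous of degree $18$.

The points with $a=0$ and $b\ne0$ are the vectors $(0,b,c,Q(c))$, where $b$ has
rank one, $c\in b\times J$, and $Q(b\times X)=T(b,X^\#)$.  For split $J$, the
space $(b\times J,Q)$ is a split quadratic space of dimension $10$.  Its vector
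$b'=b\times E=\Tr(b)E-b$ satisfies $Q(b')=\Tr(b)$, and the polar form of $Q$
pairs $b'$ and $c$ to $\Tr(c)$.

Put
\[
 \pr(a,b,c,d)=au^3+\Tr(b)u^2v+\Tr(c)uv^2+dv^3.
\]
The operators $n_\pm(rE)$ generate an action of $\SL_2$ for which $\pr$ is
equivariant.  This action changes the pair $(b,c)$ modulo $E$ by invertible
linear substitutions.  Call $w\in\cW$ \emph{regular} if $E,b,c$ are linearly
independent.

Choose $f_C$ with leading coefficient $a\ne0$.  Then $f_C=aN(u+\xi v)$ for a
generator $\xi$ of $F$, and $1,a\xi,a\xi^\#$ is a basis of $C$.  The rational
rank-one lifts of $f_C$ therefore correspond to the embeddings $F\to V$, by
$\xi\mapsto X$.  A lift lies in $W_J$ exactly when $C$ maps into $J$.  The
embedding is primitive exactly when the lift is regular modulo every prime.

\begin{lemma}[local densities]\label{lem:densities}
Over $\F_p$, the map $\pr:\cW\to\mathbb A^4$ is smooth at every regular point.
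Put $N_1=p^8(p^8+p^4+1)$ and $N_0=(p^{12}-1)(p^4+1)$.  The number of regular
lifts of a binary cubic $f$ over $\F_p$ depends only on its factorization type:
\[
\begin{array}{c|c|c}
 \text{type}&\text{regular lifts}&\text{ratio $\gamma_p$ to type }(111)\\\hline
 (111)&N_1p^4(p^4+1)&1\\
 (12)&N_1p^4(p^4-1)&(1-p^{-4})^2/(1-p^{-8})\\
 (3)&p^{12}(p^4-1)(p^8-1)&(1-p^{-4})^3/(1-p^{-12})\\
 (1^21)&N_1(p^8-1)&1-p^{-4}\\
 (1^3)&N_0p^4(p^4-1)&(1-p^{-4})^2\\
 f=0&N_0p(p^4-1)(p^3+1)&(1-p^{-4})^2(1+p^{-3})
\end{array}
\]
\end{lemma}

\begin{proof}
Differentiating $n_+(X)$ gives the tangent vector $(0,aX,b\times X,T(c,X))$.
If $\Tr X=0$, its projection has coefficients $(0,0,-T(b,X),T(c,X))$.  At a
regular point the last two entries are arbitrary, since $T$ is nondegenerate.
The operators $n_-(X)$ supply the first two coefficients.  This proves
smoothness.

For irreducible $f$ the lifts are the embeddings of $\F_{p^3}$.  By Lang's
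theorem their number is $|F_4(p)|/|{}^3D_4(p)|$.  In the other cases move a
rational zero of $f$, simple if possible, to $(1:0)$.  A regular lift then has
$a=0$ and $b\ne0$, and the condition on $c$ is
\[
 f=v\,Q(ub'+vc),\qquad b',c\text{ independent}.
\]
There are $N_1$ rank-one elements $b$ of each nonzero trace and $N_0$ of trace
zero \cite[Section~4.8]{Wil09}.

Suppose $Q(b')\ne0$.  If the binary quadratic form is nondegenerate, Witt's
theorem gives
\[
 \frac{|O_{10}^+(p)|}{|O_8^\pm(p)|\,(p^9-p^4)}=p^4(p^4\pm1)
\]
choices of $c$, with the plus sign for a split form.  If it is degenerate,
then $c$ is a fixed multiple of $b'$ plus one of the $p^8-1$ nonzero singular
vectors of $b'^\perp$.  In the last two rows $b'$ is singular and
$c\in b'^\perp$.  The split $8$-dimensional space $b'^\perp/\langle b'\rangle$
has $p^7-p^3$ vectors of each nonzero norm and $(p^4-1)(p^3+1)$ nonzero singular
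vectors.  Each has $p$ preimages.
\end{proof}

\begin{proposition}[mass of the primitive embeddings]\label{prop:mass}
For every totally real cubic ring $C$,
\[
 \frac{P(C,J_I)}A+\frac{P(C,J_E)}B=\frac6A\,M_C.
\]
\end{proposition}

\begin{proof}
Let $Y$ be the fibre of $\cW$ over $f_C$, with the quotient gauge form.  It is
homogeneous under $\Aut(V)$, with stabilizer a form of $\Spin_8$.  Its real
points are the ordered real frames, which form one orbit, and it has a rational
point by Lemma~\ref{lem:rational}.  Apply Lemma~\ref{lem:mean} to the
characteristic function of the integral lifts which are regular modulo every
prime.  Up to an absolute constant, the mean is the left side of the assertion.

The real volume of $Y$ is an $\SL_2(\R)$-invariant function of $f_C$,
homogeneous of degree $18-4=14$.  It is therefore a constant times $D_C^{7/2}$.
On the primitive vectors of $\cW(\Z_p)$ the invariant measure is proportional
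to the canonical counting measure.  By smoothness and Hensel's lemma, the
$p$-adic volume is $\gamma_p$ times a constant depending only on $p$.  Hence the
left side is an absolute constant times $D_C^{7/2}\prod_p\gamma_p$.

The maximal ideals above $p$ correspond to the distinct irreducible factors of
$f_C$ modulo $p$; if $p\mid f_C$, there is one, of index $p$.  The table thus
gives $D_C^{7/2}\prod_p\gamma_p=M_C$.  The ring $\Z^3$ has $M_C=1$, six
embeddings in $J_I$, and none in $J_E$.  This fixes the constant.
\end{proof}

From now on we \emph{define} $\lambda_C=P(C,J_I)/(6M_C)$.  The proposition then
gives \eqref{eq:two-counts}, and it remains to compute $\lambda_C$.

\section{Hilbert theta series and their average}\label{sec:theta}

\subsection{Two Hilbert modular forms}

On the exceptional tube domain put
\[
 \theta_J(Z)=1+240\sum_{x\in J,\ x\ge0\text{ of rank one}}
 \sigma_3(\cont x)\,e^{2\pi iT(x,Z)}.
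\]
Kim proved that $\theta_{J_I}$ is a modular form of weight $4$ for the full
integral group of type $E_{7,3}$ \cite{Kim93}.  A rational norm isometry
carries $J_I$ to $J_E$ \cite[proof of Lemma~3.1]{Hoe26}, so $\theta_{J_E}$ is
modular for a conjugate group.  An embedding $\iota:C\to J$ maps $\SL_2(F)$
into $E_{7,3}(\Q)$.  Thus $\theta_\iota(\mathbf z)=\theta_J(\iota\mathbf z)$,
$\mathbf z\in\HH^3$, is a Hilbert modular form of parallel weight $4$ for a
congruence subgroup; compare \cite{EG01}.  Its Fourier coefficients are indexed
by the trace dual $C^\vee$, and $\theta_\iota(z,z,z)=\vartheta_J(z)$.

Let $\PP^1(F)$ be the product of the projective lines over the field factors of
$F$.  For $(\mu:\nu)\in\PP^1(F)$ put
\[
 w(\mu,\nu)=\bigl(N(\mu),\ \mu^\#\nu,\ \mu\nu^\#,\ N(\nu)\bigr).
\]
Over $\R$ this is the tensor product of the three vectors $(\mu_i,\nu_i)$.  Let
$\kappa(\mu,\nu)$ be the least positive rational number whose product with
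$w(\mu,\nu)$ lies in $W_C=\Z\oplus C\oplus C\oplus\Z$.  Define
\begin{equation}\label{eq:eisenstein}
 \cE_C(\mathbf z)=\sum_{(\mu:\nu)\in\PP^1(F)}
 \bigl(\kappa(\mu,\nu)\,N(\mu\mathbf z+\nu)\bigr)^{-4}.
\end{equation}
The form $\kappa N(\mu u+\nu v)$ is integral, so Gauss's lemma gives
$\kappa\ge N(\mu\cO_F+\nu\cO_F)^{-1}$.  The series is therefore dominated by
Hecke's Eisenstein series and converges absolutely.  It has weight $4$ for the
stabilizer of $W_C$ in $\SL_2(F)$, a congruence subgroup.

The terms with $\mu$ a zero divisor are independent of at least one variable.
They do not contribute to the coefficients at invertible $\alpha$.  In the other
terms take $(\mu,\nu)=(1,X)$ and apply the Lipschitz formula to the cosets of
$C$.  Since $(2\pi)^4/3!=240\zeta(4)$, the coefficient at a totally positive
$\alpha\in C^\vee$ is
\begin{equation}\label{eq:eis-coefficient}
 \bigl(240\zeta(4)\bigr)^3D_C^{-1/2}N(\alpha)^3
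 \sum_{X\in F/C}\kappa(1,X)^{-4}e^{2\pi i\Tr(\alpha X)}.
\end{equation}
This sum also converges absolutely, by the same bound for $\kappa$.

\subsection{The averaged coefficients}

Fix $F\subset V$.  Let $H\subset\Aut(V)$ be its pointwise stabilizer and
$\pi_F:V\to F$ the orthogonal projection.  Let $L\subset V$ be an Albert algebra
over $\Z$ with $L\cap F=C$.  Denote by $\bar\theta_L$ the mean of the Hilbert
theta series of $hL$ over $h\in H(\Q)\backslash H(\A)$.

Let $\Omega$ be the $17$-dimensional variety of rank-one elements of $V$.  Write
a Hermitian matrix as $(a_1,a_2,a_3;c_1,c_2,c_3)$, with $c_i$ the octonion entry
opposite $a_i$.  The chart $a_1\ne0$ of $\Omega$ has coordinates $a_1,c_2,c_3$,
with $c_2\bar c_2=a_1a_3$ and $c_3\bar c_3=a_1a_2$.  The gauge form invariant
under norm isometries is $\omega=a_1^{-5}da_1\,dc_2\,dc_3$, of degree $12$.  Let
$m_p$ be the finite measure $\sigma_3(\cont x)|\omega|_p$ on $\Omega(\Q_p)\cap L_p$.
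Let $d_p$ be the density of its image under $\pi_F$, for the Haar measure giving
$C_p^\vee$ volume $1$.  It is locally constant on $F_p^\times$.

For totally positive $\alpha\in F$, put $\Omega_\alpha=\Omega\cap\pi_F^{-1}(\alpha)$.
This variety is a form of $\Spin_8/G_2$, with real points the single orbit
$S^7\times S^7$.  It has a rational point by Lemma~\ref{lem:rational}, because
all embeddings $F\to V$ are conjugate by Lemma~\ref{lem:mean}.  The chart shows
that the real image of $|\omega|$ has Lebesgue density $k\,(a_1a_2a_3)^3$ with an
absolute constant $k$.  As $C^\vee$ has covolume $D_C^{-1/2}$,
Lemma~\ref{lem:mean} shows that the coefficient of $\bar\theta_L$ at $\alpha$ is
\begin{equation}\label{eq:mean-coefficient}
 240\,k\,D_C^{-1/2}N(\alpha)^3\prod_pd_p(\alpha).
\end{equation}

Let $\psi_p$ be the standard character of $\Q_p$.  For $X\in V\otimes\Q_p$, let
$\kappa_p(X)$ be the least power of $p$ whose product with $(1,X,X^\#,N(X))$ is
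integral with respect to $L_p$.

\begin{lemma}[the local Fourier transform]\label{lem:fourier}
There are constants $v_p$, independent of $L$, such that
\[
 \int\psi_p\bigl(T(x,X)\bigr)\,dm_p(x)=v_p\,\kappa_p(X)^{-4},
 \qquad k\prod_pv_p=240^2\zeta(4)^3.
\]
\end{lemma}

\begin{proof}
All $L_p$ are conjugate under $\Aut(V)(\Q_p)$, which preserves $\omega$.  We may
therefore take $L=J_I$ and $C=\Z^3$.  Every $hL$ is then $J_I$ with its diagonal
frame.  Its theta series has level one in each variable and hence equals
$E_4(z_1)E_4(z_2)E_4(z_3)$.  For positive integers $a_i$,
\eqref{eq:mean-coefficient} becomes
\begin{equation}\label{eq:calibration}
 k\prod_pd_p(a_1,a_2,a_3)=240^2\sigma_{-3}(a_1)\sigma_{-3}(a_2)\sigma_{-3}(a_3).
\end{equation}

If $s\in\cO\otimes\Z_p$ has unit norm $r$, the Moufang identities show that
\[
 (a_1,a_2,a_3;c_1,c_2,c_3)\longmapsto(ra_1,ra_2,a_3;\,sc_1,\,c_2s,\,\bar sc_3\bar s)
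\]
multiplies $N$ by $r^2$.  These maps, their cyclic permutations, and the unit
scalars preserve $m_p$.  They multiply the $a_i$ by arbitrary units, so $d_p$
depends only on the valuations of the $a_i$.  Taking all $a_i$ to be powers of
$p$ in \eqref{eq:calibration} now gives
\[
 d_p(a_1,a_2,a_3)=d_p(1,1,1)\prod_{i=1}^3\ \sum_{j\ge0}p^{-3j}\mathbf 1_{p^j\Z_p}(a_i).
\]
The inner sum has Fourier transform $(1-p^{-4})^{-1}\max(1,|X_i|_p)^{-4}$, and
$\kappa_p(X)=\prod_i\max(1,|X_i|_p)$ for diagonal $X$.  This proves the first
formula for diagonal $X$, with $v_p=d_p(1,1,1)(1-p^{-4})^{-3}$.  The case
$a_i=1$ of \eqref{eq:calibration} gives the second.

Both sides of the first formula are locally constant and invariant under
integral norm isometries.  Every element of the split Albert algebra over $\Z$
is equivalent to a diagonal one under such isometries \cite{Kru02}.  The
formula therefore holds for all $X$.
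\end{proof}

\begin{proposition}[Siegel--Weil identity for a cubic ring]\label{prop:SW}
One has $\bar\theta_L=\cE_C$.  Consequently
\begin{equation}\label{eq:SW}
 \cE_C(z,z,z)=\lambda_C\vartheta_{J_I}+(1-\lambda_C)\vartheta_{J_E}
 =E_{12}+720\Bigl(\lambda_C-\frac{91}{691}\Bigr)\Delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $L\cap F=C$, we have $\kappa(1,X)=\prod_p\kappa_p(X)$ for $X\in F$.  Fourier
inversion on $C_p^\vee$ gives
\[
 d_p(\alpha)=v_p\sum_{X\in F_p/C_p}\kappa_p(X)^{-4}\psi_p\bigl(-\Tr(\alpha X)\bigr)
 \qquad(\alpha\in C_p^\vee\cap F_p^\times).
\]
By Lemma~\ref{lem:fourier}, the expressions \eqref{eq:mean-coefficient} and
\eqref{eq:eis-coefficient} agree.  Thus $\phi=\bar\theta_L-\cE_C$ has zero
coefficient at every invertible $\alpha$.  Let $K_i$ take the constant term in
the variables belonging to the $i$th field factor of $F$.  Then
$\prod_i(1-K_i)\phi=0$.  A function which has weight $4$ in these variables and
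does not depend on them is zero.  The factors $1-K_i$ can therefore be
cancelled one at a time, and $\phi=0$.

All embeddings $F\to V$ are conjugate.  Hence the isomorphism classes of pairs
$(J,\iota)$ with $\iota$ primitive are the $H(\Q)$-classes of the lattices $L$
above.  Weight each class by the reciprocal order of its stabilizer.  The
weighted mean of $\theta_\iota$ is $\cE_C$ on each $H(\A_f)$-orbit, and hence on
their union.  The pairs with first entry $J$ have total weight
$P(C,J)/|\Aut(J)|$.  Now restrict to the diagonal and use
Proposition~\ref{prop:mass} and \eqref{eq:scalar}.
\end{proof}

\section{The diagonal restriction and the uniform bound}\label{sec:diagonal}

\subsection{Three kinds of cusps}

Write $\Gamma=\SL_2(\Z)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$.

\begin{lemma}[the contribution of an idempotent]\label{lem:idempotent}
For $n\ge1$,
\[
 \Phi_n:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
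 \bigl(E_4(nz)-1\bigr)\big|_{12}\gamma=\frac{432000}{691}\,g(n)\,\Delta.
\]
\end{lemma}

\begin{proof}
The Poincar\'e series $\Phi_n$ is a cusp form.  By unfolding,
$\langle\Phi_n,\Delta\rangle$ is an absolute constant times
$\sum_{j\ge1}\sigma_3(j)\tau(nj)(nj)^{-11}$.  Write
$\tau(p^k)p^{-11k}=(r^{k+1}-s^{k+1})/(r-s)$ with $rs=p^{-11}$.  If $p^k$ exactly
divides $n$, the Euler factor of this sum at $p$ is
\[
 \frac1{r-s}\left(\frac{r^{k+1}}{(1-r)(1-p^3r)}-\frac{s^{k+1}}{(1-s)(1-p^3s)}\right)
 =\frac{(1-p^{-8})\,g(p^k)}{(1-r)(1-s)(1-p^3r)(1-p^3s)},
\]
also for $k=0$.  Hence $\Phi_n=g(n)\Phi_1$.  Finally,
$E_{12}+\Phi_1=E_4E_8=E_4^3$, and \eqref{eq:scalar} determines $\Phi_1$.
\end{proof}

\begin{proposition}[evaluation]\label{prop:evaluation}
Formula \eqref{eq:lambda} holds.  Its last term has absolute value less than
$6.2\,\eta(C)$, where $\eta(C)=\sum_{R\subset C}D_R^{-1}$.
\end{proposition}

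\begin{proof}
Sort the terms of $\cE_C(z,z,z)$ according to the three coordinates of
$(\mu:\nu)$ in $\PP^1(\R)$.  Each part below is stable under $\Gamma$.  The
points with three equal coordinates form $\PP^1(\Q)$ and contribute $E_{12}$.

Suppose that exactly two coordinates agree.  Galois conjugation then fixes the
remaining place, which thus belongs to an idempotent $e\in F$ of trace $1$.  The
point is a pair of distinct elements of $\PP^1(\Q)$, one for $e$ and one for
$1-e$.  Use $\Gamma$ to move the second to $(0:1)$.  The first is then
$(\mu_1:\nu_1)$ with coprime integers and $\mu_1\ne0$.  We find
$w=(0,0,\mu_1e,\nu_1)$ and $\kappa=n_e/\gcd(n_e,\mu_1)$.  The sum of
$(\kappa(\mu_1z+\nu_1))^{-4}$ over these points is $E_4(n_ez)-1$.  Hence $e$
contributes $\Phi_{n_e}$.

Let $\Psi$ be the sum over the points with three distinct coordinates.  By
\eqref{eq:SW} and Lemma~\ref{lem:idempotent}, it is a multiple of $\Delta$.  The
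product $\zeta(4)\Psi$ is the sum of $\pr(w)(z,1)^{-4}$ over all rank-one
$w\in W_C$ with nondegenerate projection, taken up to sign.  By the
Delone--Faddeev correspondence, the vectors $w=(a,b,c,d)$ of this kind
correspond bijectively to pairs consisting of a subring $R=\Z+\Z b+\Z c$ of
finite index and a basis of $R/\Z$.  Therefore
\[
 \zeta(4)\Psi(z)=\sum_{R\subset C}\ \sum_{\gamma\in\GL_2(\Z)/\pm1}
 (f_R\circ\gamma)(z,1)^{-4}.
\]
Each of the two cosets of $\Gamma$ unfolds to an integral over $\HH$, and the
substitution $z\mapsto-\bar z$ shows that the two integrals are complex
conjugate.  Thus $\zeta(4)\langle\Psi,\Delta\rangle=2\sum_RI(R)$.  The bound
below and \eqref{eq:DW} justify the interchange of sum and integral.  Comparison
with \eqref{eq:SW} proves \eqref{eq:lambda}.

The integral of $y^4|f(z,1)|^{-4}$ over $\HH$ is $\SL_2(\R)$-invariant and
homogeneous of degree $-4$ in $f$.  For $f(z,1)=z(z-1)$, which has discriminant
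$1$, use as coordinates the base angles $\beta_1,\beta_2$ of the triangle with
vertices $0,1,z$.  The integral becomes
\[
 \int_{\beta_i>0,\ \beta_1+\beta_2<\pi}
 \sin\beta_1\sin\beta_2\sin(\beta_1+\beta_2)\,d\beta_1\,d\beta_2=\frac{3\pi}8.
\]
On the standard fundamental domain $|q|\le e^{-\pi\sqrt3}$, so the invariant
function $y^6|\Delta|$ satisfies
\[
 y^6|\Delta|\le y^6e^{-2\pi y}\prod_n(1+|q|^n)^{24}
 <\Bigl(\frac3{\pi e}\Bigr)^6\cdot1.111<0.0021.
\]
Hence $|I(R)|<0.0021\cdot3\pi/(8D_R)$.  The value
$\langle\Delta,\Delta\rangle=1.03536\ldots\cdot10^{-6}$ \cite{Zag77} gives the
constant $6.2$.
\end{proof}

\subsection{The sum over subrings}

Datskovsky--Wright count the orders in an \'etale cubic algebra by index
\cite[Theorem~6.1]{DW86}:
\begin{equation}\label{eq:DW}
 \sum_{R\subset\cO_F}[\cO_F:R]^{-s}=\frac{\zeta_F(s)}{\zeta_F(2s)}\,\zeta(2s)\,\zeta(3s-1)
 \qquad(s>1).
\end{equation}
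At $s=2$ the right side is at most $(15/\pi^2)^3\zeta(4)\zeta(5)<3.94$.

\begin{lemma}[subrings of a connected ring]\label{lem:eta}
One has $\eta(C)=O(D_C^{-1}\log2D_C)$.  If $C$ is connected and
$C\not\cong C_2$, then $\eta(C)<1/8$.
\end{lemma}

\begin{proof}
Put $D=D_C$, so that $D\eta(C)=\sum_R[C:R]^{-2}$.  There are at most
$\sigma_1(j)$ subrings of index $j$, so the indices up to $D^{3/2}$ contribute
$O(\log2D)$.  The other indices contribute at most
$D^{-3/4}[\cO_F:C]^{3/2}\sum_R[\cO_F:R]^{-3/2}$.  This is bounded, by
\eqref{eq:DW} and $[\cO_F:C]\le D^{1/2}$.

Now let $C\not\cong C_2$ be connected.  If $F$ is a field, its discriminant is
at least $49$, and $\eta(C)\le\eta(\cO_F)<3.94/49$.

Let $F=\Q\times K$ with $K$ a field of discriminant $D_K$.  The rings
$\Z\times(\Z+j\cO_K)$ are not contained in $C$.  Removing them from
\eqref{eq:DW} gives
\[
 \eta(C)\le\frac{\zeta(2)\bigl(\zeta(5)Z_K-1\bigr)}{D_K},\qquad
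 Z_K=\prod_{\mathfrak p\subset\cO_K}\bigl(1+N\mathfrak p^{-2}\bigr)\le(15/\pi^2)^2<2.31.
\]
For $D_K=5,8,12,13,17$, the actual Euler factors at $2$ and $3$ improve the
bound on $Z_K$ to $1.29$, $1.52$, $1.67$, $1.58$, $1.90$, respectively.  In these
five cases, and for $D_K\ge21$, we obtain $\eta(C)<0.12$.

Finally, let $C\subset\Z^3$.  Then $\eta(C)=\prod_p\eta_p$, where $\eta_p$ is the
sum of $[\Z_p^3:R]^{-2}$ over the subrings $R\subset C\otimes\Z_p$ of finite
index.  If $C$ is maximal at $p$, this factor is
\[
 h_p=\frac{(1+p^{-2})^2}{(1-p^{-2})(1-p^{-5})},\qquad\text{and}\qquad\prod_ph_p<3.94.
\]
The proper subrings of $\Z_p^3$ with a nontrivial idempotent form three chains
of the shape $\Z_p\times(\Z_p+p^j\Z_p^2)$, each contributing $1/(p^2-1)$.  A
proper subring contains members of at most one chain.  So if $C$ is not maximal
at $p$,
\[
 \frac{\eta_p}{h_p}\le1-\frac1{h_p}\Bigl(1+\frac2{p^2-1}\Bigr)
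 =\frac{p^{-2}+p^{-5}}{1+p^{-2}}<p^{-2}.
\]
Two such primes give $\eta(C)<3.94/36$.  If there is only one, connectedness
forces $C\otimes\Z_p$ to be local, hence contained in $\Z_p+p\Z_p^3$.  Then
\[
 \eta_p\le h_p-1-\frac3{p^2-1}=\frac{p^{-4}+(1+p^{-2})^2/(p^5-1)}{1-p^{-2}}.
\]
For $p\ge3$ this is less than $0.02$, so $\eta(C)<0.08$.  For $p=2$ it equals
$14/93$, while $h_2=200/93$.  In that case $C$ is a proper subring of $C_2$ and
contains at most one of the three subrings of index $2$ in $C_2$.  Hence
\[
 \eta(C)<3.94\cdot\frac{93}{200}\Bigl(\frac{14}{93}-\frac1{16}-\frac2{64}\Bigr)<0.11.
 \qedhere
\]
\end{proof}

\subsection{The split rings of prime level}

\begin{proposition}[prime level]\label{prop:prime}
For $C=\Z+p\Z^3$,
\[
 M_C=p^3(p^4-1)^2(p^3+1),\qquad
 1-\lambda_C=\frac{600}{691}\cdot\frac{\sigma_{11}(p)-\tau(p)}{p^3(p^4-1)^2}.
\]
In particular $\lambda_{C_2}=0$.
\end{proposition}

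\begin{proof}
The first formula is \eqref{eq:MC} with $D_C=p^4$.  Represent a point of
$\PP^1(\Q)^3$ by three primitive integral vectors.  Their tensor product lies in
$W_C$ exactly when it is symmetric modulo $p$.  Thus $\kappa=1$ if the vectors
are proportional modulo $p$, and $\kappa=p$ otherwise.  The part of $E_4$ coming
from the point $(0:1)\in\PP^1(\F_p)$ is $G_p=(p^4E_4(pz)-E_4(z))/(p^4-1)$.  Hence
\[
 \cE_C(z,z,z)=p^{-4}E_4^3+(1-p^{-4})\sum_{\gamma\in\Gamma_0(p)\backslash\Gamma}G_p^3\big|_{12}\gamma.
\]
For a level-one form $\phi$ of weight $\ell$, the trace of $\phi(pz)$ to level
one is $p^{1-\ell}T_p\phi$.  Expand $G_p^3$.  Since $E_4$ and $E_4^2$ are Hecke
eigenforms, every term has trace proportional to $E_4^3$, except for
$p^{12}E_4(pz)^3/(p^4-1)^3$.  That term contributes $p^{-3}(p^4-1)^{-2}T_p(E_4^3)$
to $\cE_C$, and by \eqref{eq:scalar}
\[
 T_p(E_4^3)=\sigma_{11}(p)E_4^3-\frac{432000}{691}\bigl(\sigma_{11}(p)-\tau(p)\bigr)\Delta.
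\]
Compare with $\cE_C(z,z,z)=E_4^3-720(1-\lambda_C)\Delta$.  For $p=2$ use
$\sigma_{11}(2)-\tau(2)=3\cdot691$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The formulas and the error bound follow from Propositions~\ref{prop:mass}
and~\ref{prop:evaluation} and Lemma~\ref{lem:eta}.  Deligne's bound
$|\tau(p^k)|\le(k+1)p^{11k/2}$ \cite{Del74} gives
$|g(p^k)|\le\frac54(k+1)p^{-11k/2}$.  For $C=\Z+p\Z^3$,
Proposition~\ref{prop:prime} now shows that the last term of \eqref{eq:lambda}
is $-\frac{1200}{691}p^{-4}+O(p^{-11/2})$.  As $D_C=p^4$, the exponent $-1$ cannot
be improved.

The same bound gives $|g(p^k)|<0.006$ for $p^k\ge3$, and $g(2)=-11/680$.  Thus
$g(n)<0.006$ for all $n\ge2$.  If $C$ is connected, there are at most three
idempotents $e$, and each has $n_e\ge2$.  For $C\not\cong C_2$ we obtain
\[
 \lambda_C<\frac{91}{691}+3\cdot0.006+\frac{6.2}8<0.93,
\]
while $\lambda_{C_2}=0$.
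\end{proof}

\section{The cubic subrings of the two orders}\label{sec:subrings}

For $J_I$ we construct an embedding from a prescribed diagonal entry.

\begin{lemma}[a positive functional gives an embedding]\label{lem:functional}
If $C^\vee$ contains a totally positive element $\alpha$ of trace $1$, then $C$
embeds primitively in $J_I$.
\end{lemma}

\begin{proof}
Fix $F\subset V$ and $x\in\Omega_\alpha(\Q)$.  Then $x$ is an idempotent of trace
$1$.  The regular representation embeds $C\otimes\Z_p$ primitively in
$\operatorname{End}(C\otimes\Z_p)\cong M_3(\Z_p)$, which is a direct summand and
a subalgebra of the split Albert algebra over $\Z_p$.  The endomorphism
$y\mapsto\Tr(\alpha y)\cdot1$ is integral, has rank one, and projects to
$\alpha$.  By Lemma~\ref{lem:mean}, the embeddings of $F$ form one orbit over
$\Q_p$, and so do the points of $\Omega_\alpha$.  Hence there is an Albert
$\Z_p$-order $L_p\subset V\otimes\Q_p$ with $x\in L_p$ and
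$L_p\cap F_p=C\otimes\Z_p$.  For almost all $p$ we may take $L_p=J_I\otimes\Z_p$.
The resulting global order contains $C$ primitively.  It also contains $x$, so
it is isomorphic to $J_I$.
\end{proof}

\begin{lemma}[existence of a positive functional]\label{lem:triangle}
If $C$ is connected and $C\not\cong C_2$, then $C^\vee$ contains a totally
positive element of trace $1$.
\end{lemma}

\begin{proof}
If $F$ is a field with different $\mathfrak d$, Siegel's formula \cite{Sie69}
expresses $-63\,\zeta_F(-1)$ as the sum of $\sigma_1(\alpha\mathfrak d)$ over the
totally positive $\alpha\in\mathfrak d^{-1}$ of trace $1$.  Since
$\zeta_F(-1)\ne0$, such an $\alpha$ exists, and $\mathfrak d^{-1}\subset C^\vee$.

Otherwise write $F=\Q\times K$ and $e=(1,0)$, and put $n=n_e\ge2$.  In real
coordinates $C$ has a basis $1$, $(0,n,n)$, $(0,x_1,x_2)$.  The image of $C$ in
$K$ has discriminant $\delta=(x_1-x_2)^2$, and $D_C=n^2\delta$.  If $K$ is a
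field, then $\delta\ge5$.  If $C\subset\Z^3$, then $C$ identifies two coordinates
modulo some prime, and we choose $e$ to be the third.  Then $\delta\ge4$.

Take $\alpha=(1/n,\alpha_1,\alpha_2)$ with $\alpha_i>0$ and
$\alpha_1+\alpha_2=1-1/n$.  It belongs to $C^\vee$ exactly when
$\alpha_1x_1+\alpha_2x_2$ is an integer.  This quantity runs through an open
interval of length $(1-1/n)\sqrt\delta$.  The length exceeds $1$ unless $n=2$ and
$\delta=4$.  In that case $C$ is connected of index $4$ in $\Z^3$, so $C=C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)} and {\rm(b)}]
If $C$ is not connected, it has an idempotent of trace $1$.  Then $P(C,J_E)=0$,
and $P(C,J_I)>0$ by Proposition~\ref{prop:mass}.  If $C$ is connected, then
$P(C,J_E)>0$ by Theorem~\ref{thm:count}.  For connected $C\not\cong C_2$ the two
preceding lemmas give $P(C,J_I)>0$.  Finally, $P(C_2,J_I)=0$ by
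Proposition~\ref{prop:prime}.
\end{proof}

The number of all embeddings of $C$ in $J$ is the sum of $P(C',J)$ over the
orders $C'\supset C$ in $F$, so it too is given by Theorem~\ref{thm:count}.  The
monogenic rings $\Z[t]/(f)$ give the following consequence.

\begin{corollary}[characteristic polynomials]
Every monic cubic $f\in\Z[t]$ with three distinct real roots is the
characteristic polynomial of an element of $J_I$.  It is the characteristic
polynomial of an element of $J_E$ if and only if it has no integral root $r$
with $f'(r)=\pm1$.
\end{corollary}

\begin{proof}
The ring $\Z[t]/(f)$ is not $C_2$, since it is monogenic.  It is disconnected
exactly when $f=(t-r)f_2$ with $f_2(r)=\pm1$.
\end{proof}

As a check, let $C$ be the maximal order of a cubic field.  Then
$M_C=120^3\zeta_F(-3)$, and $\cE_C$ is Hecke's Eisenstein series, with
coefficients $8\sigma_3(\alpha\mathfrak d)/\zeta_F(-3)$.  The coefficient of $q$
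in \eqref{eq:SW} gives
\[
 P(C,J_I)=115200\sum_{\alpha\in\mathfrak d^{-1},\ \alpha\gg0,\ \Tr\alpha=1}
 \sigma_3(\alpha\mathfrak d).
\]
For discriminant $49$ there are three terms, each equal to $1$.  With
$\zeta_F(-3)=79/210$ we recover the numbers $345600$ and $539136$ of
\cite[Section~5.3]{Hoe26}.

\section{Frames of arbitrary scale}\label{sec:frames}

\subsection{Counting frames}

An ordered rational frame is an embedding $\Q^3\to J\otimes\Q$.  The preimage of
$J$ is an order $C\subset\Z^3$, embedded primitively, and the scale is the
exponent of $\Z^3/C$.  The number of primitive scale-$m$ frames in $J$ is
therefore
\[
 \frac16\sum_{\substack{C\subset\Z^3\\ \Z^3/C\text{ of exponent }m}}P(C,J),
\]
with all terms given by Theorem~\ref{thm:count}.  A ring properly containing
$\Z+p\Z^3$ has index $p$ or $1$ in $\Z^3$ and is not connected.  For $J=J_E$ and
$m=p$, only $C=\Z+p\Z^3$ contributes.  Proposition~\ref{prop:prime} and
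\eqref{eq:two-counts} then give \eqref{eq:prime-frames}.  For $p=3$ one has
$\sigma_{11}(3)-\tau(3)=691\cdot256$, and the count is $652288$.

\subsection{Scale three and the hexagon}

The $819$ rank-one elements of trace $2$ in $J_E$ are the points of the
generalized hexagon of order $(2,8)$.  Each point $s$ is opposite to $512$
points $s'$, characterized by $T(s,s')=1$.  The group
$\Aut(J_E)\cong{}^3D_4(2):3$ acts on the hexagon in the standard way
\cite[Theorem~4.1 and Corollary~7.4]{Hoe26}.  Its subgroup ${}^3D_4(2)$ is
transitive on ordered opposite pairs, with stabilizer the Levi factor $L_2(8)$
of the point stabilizer $2^{1+8}:L_2(8)$ \cite[Section~4.6]{Wil09}.

\begin{proposition}[transitivity at scale $3$]\label{prop:three}
The group ${}^3D_4(2)$ is transitive on the primitive scale-$3$ frames of $J_E$.
\end{proposition}

\begin{proof}
By \eqref{eq:scalar}, $J_E$ has $69888$ rank-one elements of trace $3$, all
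primitive.  Let $t=3e$ be one of them.  A rank-one element $x\in J_E$ of trace
$r>0$ orthogonal to $t$ lies in the Peirce $0$-space of $e$.  It has the form
$x=\frac r2(E-e+v_x)$, where $v_x$ is a unit vector in the $9$-dimensional
trace-zero part of that space, for the inner product $(\ ,\ )=\frac12T$.  For a
second such element $x'$, of trace $r'$,
\[
 x\times x'=\bigl(rr'-T(x,x')\bigr)e=\tfrac12rr'\bigl(1-(v_x,v_{x'})\bigr)e.
\]
Since $t$ is primitive,
\begin{equation}\label{eq:angles}
 \tfrac12rr'\bigl(1-(v_x,v_{x'})\bigr)\in3\Z.
\end{equation}
For distinct elements of trace $2$ this forces $(v_x,v_{x'})=-\frac12$.  So at most
three points of the hexagon are orthogonal to $t$.

If $s,s'$ are opposite, then $s\times s'$ has rank one and trace $4-1=3$, and is
orthogonal to $s$ and $s'$.  The map $(s,s')\mapsto s\times s'$ thus has fibres of
size at most $6$.  As $819\cdot512=6\cdot69888$, it is surjective.  Hence
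${}^3D_4(2)$ is transitive on the elements $t$, and each $t/3$ belongs to
$3\cdot652288/69888=28$ frames of scale $3$.

Write $t=s\times s'$, and let $S\cong L_2(8)$ be the stabilizer of $(s,s')$.  It
permutes these $28$ frames.  Its subgroups of index at most $28$ have index $1$,
$9$, or $28$.  If the action is intransitive, $S$ therefore fixes a frame.  Being
simple, it then fixes an element $x$ of trace $3$ orthogonal to $t$.  By
\eqref{eq:angles}, both $(v_x,v_s)$ and $(v_x,v_{s'})$ lie in $\{0,\pm1\}$.  Since
$(v_s,v_{s'})=-\frac12$, both are $0$.  Thus $S$ fixes a $3$-dimensional subspace
of the $9$-dimensional space pointwise.  The least degree of a nontrivial complex
representation of $L_2(8)$ is $7$, so $S$ acts trivially on the whole space.  But
the stabilizer of $e$ in the compact group $F_4$ is $\Spin(9)$, which acts on this
space with kernel of order $2$.  This contradiction shows that $S$ is transitive
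on the $28$ frames.
\end{proof}

\subsection{The transitive scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(c)}]
For $d\mid m$ put
\[
 C_{d,m}=\{y\in\Z^3:\ y_1\equiv y_2\bmod d,\quad y_2\equiv y_3\bmod m\}.
\]
Its three idempotents have denominators $d,m,m$.  A primitive embedding of
$C_{d,m}$ therefore gives a primitive scale-$m$ frame, and different values of
$d$ give different orbits.  The ring is connected exactly when $d>1$, and it is
$C_2$ only for $d=m=2$.  Parts (a) and (b) now give the existence assertions.
They also give at least two orbits in $J_I$ for $m\ge3$, and at least two in
$J_E$ for composite $m$.

The order $J_I$ has one frame of scale $1$.  Each of its primitive scale-$2$
frames consists of a diagonal idempotent $e_i$ and the two elements
$(e_j+e_k\pm y)/2$, where $y$ is a root of the off-diagonal $E_8$ opposite $e_i$
\cite[proof of Lemma~3.6]{Hoe26}.  The group $\Aut(J_I)$ permutes the $e_i$
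transitively, and their pointwise stabilizer induces $\operatorname{SO}(E_8)$ on
this lattice \cite[proof of Corollary~7.4]{Hoe26}.  These frames therefore form
one orbit.

It remains to consider $J_E$ at a prime scale $p$.  Transitivity for $p=2$ is
\cite[Theorem~1.1]{Hoe26}.  For $p=3$ it is Proposition~\ref{prop:three}, and the
stabilizer has order $B/652288=972$.  For $p\ge5$, Deligne's bound shows that
\eqref{eq:prime-frames} is at least
\[
 \frac{91}{691}\cdot126\cdot(5^{11/2}-1)^2>8\cdot10^8>B,
\]
so there is more than one orbit.
\end{proof}

Complete Peirce--triality data are equivalent to framed Albert orders
\cite[Proposition~A.2]{Hoe26}.  Part~(c) therefore settles their uniqueness at
every scale.

\begin{corollary}[uniqueness of gluing data]
Admissible definite Peirce--triality data with a primitive scale-$m$ frame and
no trace-$1$ rank-one element exist for every $m\ge2$.  They form a single
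isomorphism class if and only if $m=2$ or $m=3$.
\end{corollary}

\end{document}
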